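\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}\def\PP{\mathbb P}\def\OO{\mathcal O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Lie}{Lie}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Irregular $K$-trivial threefolds via their automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the structure theorem of Chen, Wang and Zhang for irregular threefolds with numerically trivial canonical divisor in positive characteristic. All cases follow from one statement, valid in every dimension: if the generic Albanese fiber of a $K$-trivial variety $X$ is strongly $F$-regular, then $\Aut^0(X)_{\rm red}$ is an abelian variety isogenous to the Albanese variety. We prove this by studying a single polarization on the product of $X$ with a curve.
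\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Over $\mathbb C$, the Albanese morphism $a_X\colon X\to A$ of a projective variety with canonical singularities and $K_X\equiv0$ becomes a product after an isogeny \cite{Kaw85}. In characteristic $p>0$ its fibers can be singular, or even non-reduced, when $X$ is smooth. Bombieri and Mumford \cite{BM77,BM76} settled the case of surfaces. In higher dimension, splitting theorems were proved in \cite{PZ19,EP23,Eji23} when the geometric generic fiber is strongly $F$-regular or the Albanese image is a curve.

Chen, Wang and Zhang \cite{CWZ24} then described irregular $K$-trivial threefolds (Theorem~\ref{thm:main} below). Their proof goes case by case. It uses the characterization of abelian varieties in \cite{EP23}, the semi-ampleness results of \cite{Eji23,Zh20}, the minimal model program, the canonical bundle formula of \cite{CWZ23}, and a Fourier--Mukai nonvanishing theorem. They asked whether $a_X$ is always a fibration that splits after an isogeny.

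Fan and Zhang \cite{FZ26} recently answered this when $X$ is strongly $F$-regular and $K_X$ has index prime to $p$. They also treat pairs and nef anticanonical divisors. Their argument rests on Ejiri's numerical flatness theorem \cite[Theorem~4.2]{Eji23} and on the surjectivity of $a_X$ proved in \cite{EP23}. The hypotheses of Theorem~\ref{thm:main} imply theirs only in case (B)(i). In cases (A) and (C), for instance, $X$ is merely normal and $\QQ$-factorial.

In this paper we prove directly a statement that applies to every case. Write $\Sigma_X$ for the closed set of points at which $X$ is not strongly $F$-regular.

\begin{thm}\label{thm:hom}
Let $X$ be an irregular normal projective variety such that $K_X$ is $\QQ$-Cartier and $K_X\equiv0$. Assume that $a_X(\Sigma_X)\ne a_X(X)$. Then $G=\Aut^0(X)_{\rm red}$ is an abelian variety, and there is an isogeny $\rho\colon G\to A$ with $a_X(gx)=a_X(x)+\rho(g)$. The morphism $a_X$ is a fibration, and
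\[
X\times_AG\cong G\times F,\qquad X\cong(G\times F)/H,
\]
where $F=a_X^{-1}(0)$, and $H=\ker\rho$ acts diagonally, by translations on $G$ and faithfully on $F$.
\end{thm}

The strategy is the following. To construct automorphisms, we show that the polarized variety $(X,L)$ keeps its isomorphism class as $L$ moves along a curve in $\Pic(X)$. We take a curve $\gamma\colon C\to X$, ample divisors $L_0$ on $X$ and $\Theta$ on $A$, and polarize $X\times C\to C$ by
\[
L=L_0+h^*\Theta,\qquad h(x,c)=a_X(x)-a_X(\gamma(c)).
\]
Since $h$ contracts the graph of $\gamma$, the nef threshold of $L$ with respect to a fiber stays bounded as $\Theta$ grows. On $\Sigma_X\times C$ it tends to infinity, for a suitable $C$. So the cokernel of the Frobenius trace, which lives on $\Sigma_X\times C$, is too positive to affect the usual semi-positivity argument. Once $G$ acts, the relevant divisors on a threefold are orbits, and the finer statements follow from adjunction and degree counts.

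\begin{thm}[{\cite[Theorem~1.1]{CWZ24}}]\label{thm:main}
Let $X$ be a normal $\QQ$-factorial projective threefold with $K_X\equiv0$, and put $d=\dim a_X(X)$.
\begin{itemize}
\item[\rm(A)] If $d=3$, then $a_X$ is an isomorphism.
\item[\rm(B)] Let $d=1$. Suppose that {\rm(i)} $X$ is strongly $F$-regular, or {\rm(ii)} $X$ is terminal. Then $a_X$ is a fibration, with fiber $F$ say. For some isogeny $A'\to A$ of elliptic curves, with kernel $H$, we have $X\times_AA'\cong A'\times F$, and $X$ is the diagonal quotient $(A'\times F)/H$.
\item[\rm(C)] Let $d=2$. Then $a_X$ is a fibration. Let $X_\eta$ be its generic fiber, let $A_1=A^{(-1)}\to A$ be the relative Frobenius, and let $f_1\colon X_1=(X\times_AA_1)^\nu_{\rm red}\to A_1$ be the projection.
\begin{itemize}
\item[\rm(C1)] If $X_\eta$ is smooth, the conclusion of {\rm(B)} holds with $A'$ an abelian surface and $F$ an elliptic curve. The possible $H$ and their actions are listed in Section~\ref{sec:C1}.
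\item[\rm(C2)] If $X_\eta$ is geometrically reduced but not smooth, then $p\le3$ and $f_1$ is smooth with fibers $\PP^1$. One of the following holds.
\begin{itemize}
\item[\rm(2.1)] $f_1$ has a section. Put $B=A_1$ and $N=p+1$.
\item[\rm(2.2)] $p=2$, and $f_1$ acquires a section after a purely inseparable isogeny $B\to A_1$ of degree two. Put $N=4$.
\end{itemize}
In both cases $X_1\times_{A_1}B\cong\PP_B(\mathcal E)$, where either
\begin{itemize}
\item[\rm(a)] $\mathcal E=\OO_B\oplus\mathcal L$ with $\mathcal L^{\otimes N}\cong\OO_B$; or
\item[\rm(b)] $\mathcal E$ is unipotent of rank two and, for some $0\le v\le2$, its $(2-v)$-th Frobenius pullback is trivialized by an \'etale cover of degree $p^v$.
\end{itemize}
\item[\rm(C3)] If $X_\eta$ is not geometrically reduced, then $p\le3$ and $f_1$ is smooth. One of the following holds.
\begin{itemize}
\item[\rm(3.1)] $X_1\cong A_1\times\PP^1$, and $X=X_1/\mathcal F$ for one of the smooth rank one foliations of Section~\ref{sec:C31}.
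\item[\rm(3.2)] $p=2$ and $X_1\times_{A_1}A_2\cong A_2\times\PP^1$, where $A_2\to A_1$ is {\rm(a)} an \'etale isogeny of degree two, or {\rm(b)} the relative Frobenius.
\end{itemize}
\end{itemize}
\end{itemize}
\end{thm}

\begin{rmk}
(1) In \cite{CWZ24}, case (B)(i) also assumes that $K_X$ is $\ZZ_{(p)}$-Cartier, and case (B)(ii) that $p\ge5$. We need neither assumption.

(2) The idea of varying the polarization on a constant family is taken from \cite{FZ26}, where the family is $X\times\widehat A\to\widehat A$. Fan and Zhang credit it, and the suggestion of a difference map, to GPT-6-Astra. The trace argument of Section~\ref{sec:pol} is modeled on \cite{Pat14,PZ19,EP23}. Its new feature is the treatment of $\Sigma_X$, made possible by the choice of $C$ and $L$. The passage through $\Aut^0(X)$ follows the characteristic zero approach of \cite{Amb05,Xu20}. We use no result of the papers named in this remark.
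\end{rmk}

\subsection{Notation and conventions}
\begin{itemize}
\item We work over an algebraically closed field $k$ of characteristic $p>0$. The absolute Frobenius of $Z$ is $F_Z$, the normalization is $Z^\nu$, and $q=p^e$.
\item A \emph{fibration} is a projective morphism $f\colon X\to S$ with $f_*\OO_X=\OO_S$.
\item $\Pic^0(X)$ carries its reduced structure. For $X$ normal and projective, $a_X^*\colon\Pic^0(A)\to\Pic^0(X)$ is an isomorphism. We call $X$ \emph{irregular} if $\dim A>0$.
\item A divisor on $X$ and its pullback to $X\times C$ are denoted by the same letter.
\end{itemize}

\section{Preparations}

\subsection{Trace maps}\label{sec:trace}
Let $X$ be a normal variety, $D$ an effective Cartier divisor and $E$ a Weil divisor. Dualize $\OO_X\to F^e_{X*}\OO_X(D)$, twist by $\OO_X(E)$ and take reflexive hulls. This gives the trace map
\begin{equation}\label{eq:trace}
F^e_{X*}\OO_X\bigl(qE+(1-q)K_X-D\bigr)\longrightarrow\OO_X(E),
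\end{equation}
which is the restriction of the trace map for $D=0$. It is split surjective at every point where $\OO_X\to F^e_{X*}\OO_X(D)$ splits. The variety $X$ is \emph{strongly $F$-regular} at $x$ if, for each $D$ defined near $x$, such a splitting exists at $x$ for some $e>0$. It then exists for all larger $e$, and for $e=1$ if $D=0$.

The locus $\Sigma_X$ is closed and contained in the singular locus \cite[Section~3]{HH89}. If $K_X$ is $\QQ$-Cartier, then $X\setminus\Sigma_X$ is klt \cite[Theorem~3.3]{HW02}.

\subsection{Sheaves on curves}
Let $C$ be a smooth projective curve with a base point $c_0$. For a coherent sheaf $W$ on $C$, put
\[
\mu(W)=\inf\frac{\deg Q}{\deg g},
\]
where $g\colon C'\to C$ runs over finite covers by smooth curves and $Q$ over invertible quotients of $g^*W$. Thus $\mu(W)=+\infty$ if $W$ is torsion, and a vector bundle is nef exactly when $\mu\ge0$. We have $\mu(F_C^*W)=p\,\mu(W)$ and $\mu(W(bc_0))=\mu(W)+b$. For an exact sequence $W'\to W\to W''\to0$,
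\begin{equation}\label{eq:min}
\mu(W)\ge\min\{\mu(W'),\mu(W'')\},
\end{equation}
because a quotient $g^*W\to Q$ either is nonzero on $g^*W'$ or factors through $g^*W''$.

Tensor products of nef bundles are nef \cite{Bar71}. A nef bundle of degree zero is called \emph{numerically flat}. These bundles form a Tannakian category, on which each point of $C(k)$ defines a fiber functor \cite[Sections~5--6]{Lan11}.

In the next two lemmas, $\pi\colon Y\to C$ is a flat projective morphism from a variety, and $Y_0=\pi^*c_0$.

\begin{lem}\label{lem:slope}
Let $\mathcal G$ be a coherent sheaf and $L$ a Cartier divisor on $Y$. If $s\in\QQ$ and $L-sY_0$ is ample on $\Supp\mathcal G$, then $\liminf_{m\to\infty}\mu(\pi_*\mathcal G(mL))/m\ge s$.
\end{lem}
\begin{proof}
Write $s=b/l$ and $m=il+r$ with $0\le r<l$. Put
\[
W=\pi_*\mathcal G(mL)\otimes\OO_C(-ibc_0)=\pi_*\mathcal G\bigl(rL+i(lL-bY_0)\bigr).
\]
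Fix a very ample $\OO_C(1)$. For $i\gg0$, Serre vanishing and the Leray spectral sequence give $H^1(C,W(-1))=0$. Then $W$ is globally generated by Castelnuovo--Mumford regularity, so $\mu(\pi_*\mathcal G(mL))\ge ib$.
\end{proof}

The following Tannakian argument also appears in \cite{Zha26}.

\begin{lem}\label{lem:iso}
Let $M$ be a $\pi$-ample Cartier divisor such that $V_i=\pi_*\OO_Y(iM)$ is numerically flat for $i\gg0$. Then, for some $l>0$, the polarized fibers $(Y_c,\OO_{Y_c}(lM))$, $c\in C(k)$, are all isomorphic.
\end{lem}
\begin{proof}
Replace $M$ by a multiple so that, for all $i\ge1$, the bundle $V_i$ is numerically flat, commutes with base change, and is a quotient of $V_1^{\otimes i}$. All the $V_i$ then lie in the Tannakian category generated by $V_1$. The tensor isomorphisms between two fiber functors on this category form a torsor under a group scheme of finite type \cite[Proposition~2.20 and Theorem~3.2]{DM82}. This torsor has a $k$-point. Hence the graded algebras $k\oplus\bigoplus_{i\ge1}V_i\otimes k(c)$ are all isomorphic.
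\end{proof}

\subsection{Automorphism groups}
We use a theorem of Rosenlicht: a variety with a nontrivial action of $\mathbb G_a$ or $\mathbb G_m$ has a dense open subset of the form $(\mathbb A^1\setminus0)\times U$; see \cite[Theorem~2]{Bri21}. The first half of the next lemma is a variant of \cite[Proposition~10.1]{PZ19}. The second is a case of the Nishi--Matsumura theorem.

\begin{lem}\label{lem:aut}
Under the assumptions of Theorem~\ref{thm:hom}, $G$ is an abelian variety, and there is a homomorphism $\rho\colon G\to A$ with finite kernel such that $a_X(gx)=a_X(x)+\rho(g)$.
\end{lem}
\begin{proof}
Suppose $G$ is not an abelian variety. By Chevalley's theorem it contains $\mathbb G_a$ or $\mathbb G_m$, so $X$ has an open subset $(\mathbb A^1\setminus0)\times U$. After shrinking $U$, we may assume that $U$ is smooth and that the inclusion extends to a morphism $\varphi\colon\PP^1\times U\to X$. Write
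\[
\varphi^*K_X=K_{\PP^1\times U}+b_0\,(0\times U)+b_\infty\,(\infty\times U).
\]
The map $a_X\varphi$ contracts each line $\PP^1\times u$, so $0\times U$ and $\infty\times U$ both dominate $a_X(X)$. Their images in $X$ therefore meet the klt locus, and $b_0,b_\infty<1$. Intersecting with a line gives $0=-2+b_0+b_\infty<0$, a contradiction.

By the rigidity lemma, $a_X(gx)-a_X(x)$ depends only on $g$. This defines $\rho$. Let $G'=(\ker\rho)^0_{\rm red}$, let $o\colon G'\to X$ be any orbit map, and let $L_0$ be ample on $X$. For $g\in G'$, the class $g^*L_0-L_0\in\Pic^0(X)$ comes from $A$. Its pullback by $o$ is trivial, since $a_Xo$ is constant. Thus $o^*L_0$ is translation invariant, hence numerically trivial, and $o$ is constant. So $G'$ acts trivially and $G'=0$.
\end{proof}

\section{Construction of isomorphic polarizations}\label{sec:pol}
In this section $X$ is a normal projective variety with $K_X$ $\QQ$-Cartier and $K_X\equiv0$. Let $C$ be a smooth projective curve, and let $\pi\colon Y=X\times C\to C$ be the projection. For a Cartier divisor $L$ on $Y$, write $L_c$ for its restriction to $X\times c$.

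\begin{prop}\label{prop:key}
Let $L$ be a $\pi$-ample Cartier divisor on $Y$, and put
\[
\lambda=\max\{t\in\mathbb R\mid L-tY_0\text{ is nef}\,\}.
\]
Assume that $L-sY_0$ is ample on $\Sigma_X\times C$ for some rational number $s>\lambda$. Then there are $m>0$ and $P\in\Pic^0(X)$ such that the polarized varieties $(X,\OO_X(P+mL_c))$, $c\in C(k)$, are all isomorphic.
\end{prop}

\begin{proof}
The divisor $L-tY_0$ is ample for $t\ll0$, hence for every $t<\lambda$.

Some multiple $rK_X$ lies in the divisible group $\Pic^0(X)$. Choose $P_0\in\Pic^0(X)$ with $rP_0\sim rK_X$, and put
\[
P_j=K_X+p^j(P_0-K_X),\qquad W_{j,m}=\pi_*\OO_Y(P_j+mL)\qquad(j\ge0).
\]
Then $P_{j+e}=qP_j+(1-q)K_X$, and the $P_j$ fall into finitely many linear equivalence classes.

\medskip
{\bf Step 1.} {\it Let $D$ be an effective Cartier divisor on $Y$. There is $e>0$, with $e=1$ if $D=0$, such that for all $m\gg0$ and all $j$,}
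\begin{equation}\label{eq:rec}
q\,\mu(W_{j,m})\ge\min\bigl\{\mu\bigl(\pi_*\OO_Y(P_{j+e}+qmL-D)\bigr),\ qm\lambda+1\bigr\}.
\end{equation}

Let $\pi_e\colon Y_e=X^{(e)}\times C\to C$ be the base change of $\pi$ by $F_C^e$. Factor $F_Y^e$ as
\[
Y\xrightarrow{\ \Phi\ }Y_e\xrightarrow{\ w\ }Y,\qquad\Phi=F^e_{X/k}\times{\rm id}_C.
\]
Pull back the trace $F^e_{X*}\OO_X(P_{j+e})\to\OO_X(P_j)$ along the flat morphism $Y_e\to X$, and restrict it to the sections vanishing on $D$. We get an exact sequence
\begin{equation}\label{eq:coker}
\Phi_*\OO_Y(P_{j+e}-D)\longrightarrow w^*\OO_Y(P_j)\longrightarrow\mathcal Q\longrightarrow0,
\end{equation}
which defines $\mathcal Q$. Up to isomorphism, only finitely many such sequences occur as $j$ varies.

Let $C^\circ\subseteq C$ be the open set of points whose fiber is not contained in $D$. Over $c\in C^\circ(k)$, the first map in \eqref{eq:coker} is the trace \eqref{eq:trace} for $D_c$. By Nakayama's lemma and Section~\ref{sec:trace}, the open subsets of $(X\setminus\Sigma_X)\times C^\circ$ over which it is surjective for $j=0$ increase with $e$ and cover this variety. So one of them is the whole variety. We fix such an $e$, taking $e=1$ if $D=0$. As $P_0$ is Cartier, the splittings of Section~\ref{sec:trace} exist at all these points, so this $e$ works for every $j$.

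Now $w(\Supp\mathcal Q)$ lies in the union of $\Sigma_X\times C$ and finitely many fibers. Hence $w^*(L-sY_0)=w^*L-qs\,\pi_e^*c_0$ is ample on $\Supp\mathcal Q$. Twist \eqref{eq:coker} by $mw^*L$ and push forward. For $m\gg0$, relative Serre vanishing and flat base change give an exact sequence
\[
\pi_*\OO_Y(P_{j+e}+qmL-D)\longrightarrow F_C^{e*}W_{j,m}\longrightarrow\pi_{e*}\mathcal Q(mw^*L)\longrightarrow0.
\]
Since $s>\lambda$, Lemma~\ref{lem:slope} shows that the last term has $\mu\ge qm\lambda+1$ for $m\gg0$. So \eqref{eq:rec} follows from \eqref{eq:min}.

\medskip
{\bf Step 2.} {\it We have $\mu(W_{j,m})\ge m\lambda$ for all $m\gg0$ and all $j$.}

Iterating \eqref{eq:rec} with $D=0$ gives, for every $i>0$,
\[
\frac{\mu(W_{j,m})}{m}\ge\min\Bigl\{\frac{\mu(W_{j+i,\,p^im})}{p^im},\ \lambda\Bigr\}.
\]
Apply Lemma~\ref{lem:slope} to the finitely many sheaves $\OO_Y(P_j)$ and to the rational numbers below $\lambda$. It shows that the lower limit of the first entry, as $i\to\infty$, is at least $\lambda$.

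\medskip
{\bf Step 3.} {\it The divisor $L-\lambda Y_0$ is not big, and $\lambda\in\QQ$.}

If it were big, there would be an effective divisor $D\sim lL-bY_0$ with $l>0$ and $b>l\lambda$. Take $e$ as in Step~1. By Step~2, for $m\gg0$,
\[
\mu\bigl(\pi_*\OO_Y(P_e+qmL-D)\bigr)=\mu(W_{e,\,qm-l})+b\ge(qm-l)\lambda+b>qm\lambda.
\]
So \eqref{eq:rec} gives $\mu(W_{0,m})>m\lambda$. For $m\gg0$ the line bundle $\OO_Y(P_0+mL)$ is a quotient of $\pi^*W_{0,m}$. By the definition of $\mu$, the divisor $P_0+mL-\mu(W_{0,m})Y_0$ is then nef. Since $P_0\equiv0$, this contradicts the maximality of $\lambda$.

A nef divisor that is not big has top self-intersection zero. With $n=\dim X$, this reads $L^{n+1}=(n+1)\lambda\,(L^n\cdot Y_0)$, so $\lambda$ is rational.

\medskip
{\bf Step 4.} {\it Conclusion.}

Take $m$ large with $m\lambda\in\ZZ$, and put $M=P_0+mL-m\lambda Y_0$ and $V_i=\pi_*\OO_Y(iM)$. Then $M$ is $\pi$-very ample, and $V_1$ is nef by Step~2. For $i\gg0$ the bundle $V_i$ is a quotient of $V_1^{\otimes i}$, so it is nef too.

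Suppose $\deg V_i>0$. By Riemann--Roch, $(F_C^{e*}V_i)(-c_0)$ has a nonzero section for $e\gg0$. Viewing it on $Y_e$ and pulling back by $\Phi$, we find that $|qiM-Y_0|\ne\emptyset$. As $qiM+Y_0$ is ample, $M$ is big, contrary to Step~3. Thus $V_i$ is numerically flat for $i\gg0$, and Lemma~\ref{lem:iso} finishes the proof.
\end{proof}

\section{Structure of $K$-trivial irregular varieties}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
Write $a=a_X$ and $S=a(\Sigma_X)$. We may assume $0\in a(X)$.

\medskip
{\bf Step 1.} {\it There is a morphism $\gamma\colon C\to X$ from a smooth projective curve such that no translate of $a\gamma(C)$ lies in $S$ or in a proper abelian subvariety of $A$.}

Since $\dim S<\dim a(X)$, the closed sets $S-a(x)$, $x\in X(k)$, have empty intersection. So the same holds when $x$ ranges over some finite set $Z$. Fix a prime $\ell\ne p$. As $a(X)$ generates $A$, we can enlarge $Z$ so that $a(Z)$ contains $0$ and generates a group containing $A[\ell]$. No proper abelian subvariety contains $A[\ell]$. It now suffices to normalize an irreducible curve through $Z$.

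\medskip
{\bf Step 2.} {\it Choice of the polarization.}

Let $L_0$ and $\Theta$ be ample divisors on $X$ and $A$, and put $b=\deg\gamma^*L_0$. Define
\[
h\colon X\times C\to A,\quad h(x,c)=a(x)-a\gamma(c),\qquad L=L_0+h^*\Theta.
\]
The morphism $S\times C\to A$, $(y,c)\mapsto y-a\gamma(c)$, is finite by Step~1. So, after replacing $\Theta$ by a multiple, $h^*\Theta-(b+2)Y_0$ is nef on $\Sigma_X\times C$. Since $L_0+Y_0$ is ample, $L-(b+1)Y_0$ is ample on $\Sigma_X\times C$.

On the other hand, $h$ contracts the graph of $\gamma$. On this graph $L$ has degree $b$ and $Y_0$ has degree $1$, so $\lambda\le b$. Thus Proposition~\ref{prop:key} applies with $s=b+1$. It gives $m$ and $P$ such that the ample classes $M_c=P+mL_c$ all lie in one $\Aut(X)$-orbit in $\Pic(X)$.

\medskip
{\bf Step 3.} {\it The homomorphism $\rho$ of Lemma~\ref{lem:aut} is an isogeny.}

The automorphisms $g$ with $g^*M_{c_0}\sim M_c$ for some $c$ have graphs with a common Hilbert polynomial with respect to $M_{c_0}\boxtimes M_{c_0}$. They therefore lie in finitely many components of $\Aut(X)$, and the $M_c$ lie in finitely many $G$-orbits. Since $G$ is an abelian variety, each orbit is a translate of an abelian subvariety of $\Pic^0(X)$ of dimension at most $\dim G$. Since $C$ is irreducible, one orbit contains all the $M_c$.

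Up to translation, $c\mapsto M_c$ is the composite of $a\gamma$ with the isogeny
\[
A\to\Pic^0(X),\qquad y\mapsto m\,a^*(t_{-y}^*\Theta-\Theta).
\]
By Step~1, the orbit must have dimension $\dim A$. Hence $\dim G\ge\dim A$. As $\ker\rho$ is finite, $\rho$ is an isogeny.

\medskip
{\bf Step 4.} {\it The remaining assertions.}

The map $(g,x)\mapsto(gx,g)$ is an isomorphism $G\times F\to X\times_AG$. The projection $X\times_AG\to X$ is an $H$-torsor, and $u\in H$ acts on $G\times F$ by $(g,x)\mapsto(g+u,(-u)x)$. A subgroup scheme of $H$ that acts trivially on $F$ acts trivially on $X$, because $G$ is commutative and $G\times F\to X$ is faithfully flat. So $H$ acts faithfully on $F$.

Let $X\to A''\to A$ be the Stein factorization of $a$. The action of $G$ descends to $A''$. An orbit is closed and maps onto $A$, so the action is transitive. Thus $A''$ is a quotient of $G$, hence an abelian variety. The universal property of $a$ gives $A''=A$.
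\end{proof}

\begin{rmk}
The example of type (C2.1a) in \cite[Section~6.2]{CWZ24} carries a non-isotrivial pencil of abelian surfaces, and it is inferred there that $X$ is not a diagonal quotient. This inference does not hold. The foliation defining the example is translation invariant, and the members of the pencil are orbits whose infinitesimal stabilizers vary.
\end{rmk}

\section{Irregular $K$-trivial threefolds}
In this section we prove Theorem~\ref{thm:main}.

\subsection{The structure theorem}\label{sec:orbits}
In every case $\dim\Sigma_X<d$. In (A) and (C) this holds because $X$ is normal, and in (B)(i) because $\Sigma_X$ is empty. In (B)(ii) it holds because terminal varieties are regular in codimension two \cite[Theorem~2.29]{Kol13}. So Theorem~\ref{thm:hom} applies, and $f=a_X$ is a fibration whose closed fibers are all isomorphic. If $d=3$, it is finite and hence an isomorphism. This proves (A), (B) and the first assertion of (C1), with $A'=G$.

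From now on $d=2$. The abelian surface $G^{(-1)}$ acts compatibly on $X$ and $A_1$, hence on $X_1$. On both $X$ and $X_1$, every orbit is an abelian surface, finite over the base. Consequently:
\begin{itemize}
\item[$(*)$] a proper closed invariant subset of $X$ or $X_1$ is a finite disjoint union of orbits. It is empty if it has codimension at least two or does not dominate the base.
\end{itemize}
In particular, $X$ and $X_1$ are smooth, and $f$ and $f_1$ are flat. Each of $f,f_1$ is smooth as soon as its generic fiber is.

Put $K=k(A)$ and $K_1=k(A_1)=K^{1/p}$. Then $k(X_1)=k(X)K_1\subseteq k(X)^{1/p}$. If an element of $k(X_1)$ is algebraic over $K_1$, its $p$-th power lies in $k(X)$ and is algebraic over $K$, so lies in $K$. Hence $f_1$ is a fibration.

The morphism $\pi_1\colon X_1\to X$ is purely inseparable of height one. By \cite{Eke87} (see \cite[Propositions~2.9 and 2.10]{PW22}), it is the quotient by a foliation $\mathcal F\subseteq\mathcal T_{X_1}$ of rank $\log_p\deg\pi_1$, and
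\begin{equation}\label{eq:can}
\pi_1^*K_X\sim K_{X_1}-(p-1)\det\mathcal F.
\end{equation}

We also recall the following \cite[Theorem~9.10]{Tan21}. A regular projective curve over $K_1$ with $H^0(\OO)=K_1$ and negative canonical degree is a plane conic, of canonical degree $-2$. Either it is smooth, or $p=2$ and it is geometrically non-reduced, with an affine equation $ax^2+by^2=1$ where $a,b\in K_1$ are not squares.

\subsection{Case (C1): the generic fiber is smooth}\label{sec:C1}
We list the groups $H$ by the argument of \cite[pp.~36--37]{BM77}. Here $H$ is a commutative subgroup scheme of $\Aut(F)=F\rtimes\Aut(F,0)$. Its image in $\Aut(F,0)$ is a finite commutative group of units in a division algebra, hence cyclic. The image is nontrivial, since otherwise $X$ would be an abelian threefold. So its order $n$ is $2,3,4$ or $6$.

Lift a generator to $\sigma\in H(k)$, and take a fixed point of $\sigma$ as the origin of $F$. Then $H=H_0\times\langle\sigma\rangle$, where $H_0=H\cap F$ acts by translations. Commutativity means that $H_0\subseteq\ker(1-\sigma)$. This kernel has order $4,3,2,1$ for $n=2,3,4,6$ respectively. The possibilities are therefore:
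\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|l}
$n$&$F$&$H_0$\\\hline
$2$&$p\ne2$&$0,\ \ZZ/2,\ (\ZZ/2)^2$\\
$2$&$p=2$, ordinary&$0,\ \ZZ/2,\ \mu_2,\ \ZZ/2\times\mu_2$\\
$2$&$p=2$, supersingular&$0,\ \alpha_2,\ F[2]$\\
$3$&$j=0$&$0,\ \ZZ/3\ (p\ne3),\ \alpha_3\ (p=3)$\\
$4$&$j=1728$&$0,\ \ZZ/2\ (p\ne2),\ \alpha_2\ (p=2)$\\
$6$&$j=0$&$0$
\end{tabular}
\end{center}
These are the fourteen types of \cite[Section~5.1.2]{CWZ24}. The conditions on the $p$-rank of $A'$ recorded there follow from the inclusion $H\subset A'$.

\subsection{Case (C2): the generic fiber is quasi-elliptic}
The fibers of $f$ are integral singular curves of arithmetic genus one, so each has exactly one singular point. By $(*)$, the non-smooth locus of $f$ is a single orbit $D$. Its reduced preimage $T\subset X_1$ is an orbit that maps bijectively onto $A_1$.

The variety $X\times_AA_1$ is Gorenstein, and its dualizing sheaf is the pullback of $\omega_X$. It is smooth away from the preimage of $D$. Its generic fiber is not normal, since regularity of $X_\eta\otimes_KK^{1/p}$ would make $X_\eta$ smooth \cite[$0_{\rm IV}$, 22.5.8]{EGA}. The conductor formula therefore gives
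\[
\pi_1^*K_X\sim K_{X_1}+nT,\qquad n>0.
\]
So the generic fiber of $f_1$ is a geometrically reduced conic. Hence $f_1$ is smooth with fibers $\PP^1$, and $n\deg(T/A_1)=2$. By \eqref{eq:can}, $p-1$ divides $2$.

The rest is the computation in Steps~4 and~5 of the proof in \cite[Section~5.2]{CWZ24}. Write $\pi_1^*D=bT$. Then $b\in\{1,p\}$ and $\deg(D/A)=b\deg(T/A_1)$. Since $D$ and $T$ are abelian surfaces, adjunction gives
\begin{equation}\label{eq:adj}
0\sim\pi_1^*(K_X+D)|_T\sim(n+b-1)T|_T.
\end{equation}

Suppose $n=2$. Then $T$ is a section of $f_1$. The divisor $D$ is not a section of $f$, because a morphism of smooth varieties is smooth along a section. So $b=p$, and $(p+1)T|_T\sim0$. Put $B=A_1$ and $T'=T$.

Suppose $n=1$. Then $p=2$, and $B:=T\to A_1$ is a purely inseparable isogeny of degree two. By \eqref{eq:adj}, $2T|_T\sim0$. The pullback of $T$ to $X_1\times_{A_1}B$ is $2T'$, where $T'$ is the diagonal section. So $4T'|_{T'}\sim0$.

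In both cases $X_1\times_{A_1}B\cong\PP_B(\mathcal E)$, where $\mathcal E$ is the direct image of $\OO(T')$. There is an exact sequence
\[
0\to\OO_B\to\mathcal E\to\mathcal L\to0,\qquad\mathcal L=\OO_{T'}(T'),\quad\mathcal L^{\otimes N}\cong\OO_B.
\]
If $\mathcal L\not\cong\OO_B$, then $H^1(B,\mathcal L^{-1})=0$ \cite[Section~8]{Mum70}, and (a) holds. Otherwise $\mathcal E$ is given by a class in the two-dimensional space $H^1(B,\OO_B)$. Under Frobenius, this space is the sum of a semisimple part $H^1_{\text{\'et}}(B,\ZZ/p)\otimes k$, of some dimension $v$, and a nilpotent part. The $(2-v)$-th power of Frobenius kills the nilpotent part. The $(\ZZ/p)^v$-cover defined by $H^1_{\text{\'et}}(B,\ZZ/p)$ kills the semisimple part. So (b) holds.

\subsection{Case (C3): the generic fiber is geometrically non-reduced}
By MacLane's criterion, $k(X)$ and $K_1$ are not linearly disjoint over $K$. Also $k(X)\cap K_1=K$. Hence $1<\deg\pi_1<p^2$, and $\mathcal F$ has rank one. Being saturated and invariant, $\mathcal F$ is a subbundle by $(*)$, that is, a smooth foliation.

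Choose a basis $\alpha,\beta$ of $\Lie A_1$. The map $\mathcal F\to f_1^*\mathcal T_{A_1}=\OO\alpha\oplus\OO\beta$ is given by two sections $u,v$ of $\mathcal F^{-1}$. They span the movable system found by Ji and Waldron \cite{JW21}, which is also used in \cite{CWZ24}.

\medskip
{\bf Step 1.} {\it We have $p\le3$, and $X_1$ has infinitely many orbits of degree at most $2/(p-1)$ over $A_1$.}

The sections $u,v$ are not both zero, since $K_1\not\subseteq k(X)$. Suppose they are linearly dependent over $k$. Then some rational generator $\delta$ of $\mathcal F$ restricts on $K_1$ to a nonzero invariant vector field. This derivation of $K_1$ is $p$-closed because $\delta$ is, so its field of constants has index $p$. But that field is $k(X)\cap K_1=K$, of index $p^2$.

So $u,v$ span a pencil. Each member is the locus where an invariant $1$-form on $A_1$ vanishes on $\mathcal F$, hence is a sum of orbits. In particular, $\mathcal F^{-1}$ has positive degree on the generic fiber of $f_1$. By \eqref{eq:can}, this fiber is a conic and the degree is $2/(p-1)$. The components of the members of the pencil are the required orbits.

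\medskip
{\bf Step 2.} {\it The morphism $f_1$ is smooth.}

Otherwise $p=2$, and the generic fiber is $ax^2+by^2=1$ with $a,b\in K_1$ not squares. By Step~1, the function $z=u/v$ on this conic is non-constant of degree at most two. Choose the generator $\delta$ of $\mathcal F$ with $\delta|_{K_1}=z\alpha+\beta$, and apply it to the equation:
\[
x^2\bigl(z\,\alpha(a)+\beta(a)\bigr)=y^2\bigl(z\,\alpha(b)+\beta(b)\bigr).
\]
Neither bracket vanishes, because $z$ is transcendental over $K_1$ and $da,db\ne0$. So $(x/y)^2$ is a fractional linear function of $z$, and has degree at most two. But $x/y$ is the projection from a point off the conic, so $(x/y)^2$ has degree four. This is a contradiction.

\medskip
{\bf Step 3.} {\it Either {\rm(3.1)} or {\rm(3.2)} holds.}

Distinct orbits are disjoint, and a smooth $\PP^1$-fibration with three disjoint sections is trivial. If three of the orbits in Step~1 have degree one, then $X_1\cong A_1\times\PP^1$, which is (3.1).

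If not, then $p=2$ and infinitely many orbits have degree two. The surface $A_1$ has only finitely many \'etale double covers. So either three of these orbits are isomorphic to one \'etale double cover $A_2\to A_1$, or three are purely inseparable over $A_1$. In the latter case the relative Frobenius $A_2=A^{(-2)}\to A_1$ factors through each of them. Either way, $X_1\times_{A_1}A_2\to A_2$ has three disjoint sections, which gives (3.2).

\subsection{The foliations in Case (3.1)}\label{sec:C31}
In the trivialization of Step~3, three orbits are fibers of ${\rm pr}_2\colon A_1\times\PP^1\to\PP^1$. Every other orbit is disjoint from these, so is also a fiber. Thus $\mathcal F\cong{\rm pr}_2^*\OO(-i)$ with $i=2/(p-1)$. In an affine coordinate $t$ on $\PP^1$, the foliation is generated by
\[
\delta=\xi+w\,\partial_t,\qquad\xi=u\alpha+v\beta,\qquad u,v\in H^0(\PP^1,\OO(i)),\quad w\in H^0(\PP^1,\OO(i+2)).
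\]
Here $u,v$ are linearly independent, and $u,v,w$ have no common zero on $\PP^1$. It remains to make $p$-closedness explicit.

Put $\xi^{[p]}=u^p\alpha^p+v^p\beta^p$, and let a prime denote $d/dt$. Put $\theta=w$ if $p=2$, and $\theta=ww'$ if $p=3$. Since $\xi''=0$, expanding gives $\delta^p=\xi^{[p]}+\theta\xi'+w\theta'\partial_t$. So $\delta^p$ is proportional to $\delta$ if and only if
\begin{equation}\label{eq:closed}
\xi^{[p]}=\theta'\xi-\theta\xi'.
\end{equation}
This is immediate when $w\ne0$. When $w=0$, proportionality makes infinitely many lines of $\Lie A_1$ stable under the $p$-th power map, and this forces that map to vanish.

We may choose the basis so that $(\alpha^p,\beta^p)$ is $(0,0)$, $(\beta,0)$, $(\alpha,0)$ or $(\alpha,\beta)$. Wedging \eqref{eq:closed} with $\xi$ gives, respectively,
\begin{equation}\label{eq:scalar}
(u'v-uv')\,\theta=0,\qquad u^{p+1},\qquad-u^pv,\qquad uv^p-u^pv.
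\end{equation}
Wedging with $\xi'$ gives the derivative of this identity. So if $u'v-uv'\ne0$, then \eqref{eq:closed} is equivalent to \eqref{eq:scalar}. If $u'v-uv'=0$, then $u/v\in k(t^p)$, which forces $p=2$ and $u'=v'=0$. In that case \eqref{eq:closed} holds exactly when $\alpha^2=\beta^2=0$ and $w'=0$.

These are the conditions that \cite[Section~6.2.2]{CWZ24} tabulates in terms of the coefficients of $u,v,w$. This completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
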